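\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\re}{Re}
\newcommand{\Ball}{\mathcal{B}}

\begin{document}

\title[Non-commutative JB$^*$-triples have numerical index one half]{Every non-commutative JB$^*$-triple has numerical index one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A12; Secondary 17C65, 46B20, 46G25, 32M15}
\keywords{numerical index, JB$^*$-triple, commutativity, M\"obius transformation, polynomial numerical index.}

\begin{abstract}
We prove that $n(E)=n(E^*)=n(E^{**})=\frac12$ for every non-commutative JB$^*$-triple $E$, and that the infimum defining $n(E)$ is attained. The best previous estimate was $e^{-1}\leq n(E)\leq \frac12$. We also find the optimal lower bound for the polynomial numerical indices of JB$^*$-triples. In particular we compute these indices for complex Hilbert spaces, a problem posed in 2006.
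\end{abstract}

\maketitle

\section{Introduction}

The numerical index of a Banach space measures how much of the norm of an operator can be detected by its numerical range \cite{BD1,BD2}. All Banach spaces in this note are complex and non-zero. Given such a space $X$, we write $\Ball_X$ and $D_X$ for its closed and open unit balls, and we put
\[
\Pi(X)=\big\{(x,\psi)\in X\times X^* : \|x\|=\|\psi\|=\psi(x)=1\big\}.
\]
The \emph{numerical radius} of a mapping $f:\Ball_X\to X$, linear or not, is
\[
v(f)=\sup\big\{|\psi(f(x))| : (x,\psi)\in\Pi(X)\big\},
\]
and the \emph{numerical index} of $X$ is
\[
n(X)=\inf\big\{v(T) : T:X\to X \text{ linear},\ \|T\|=1\big\}.
\]
The possible values of $n(X)$ are exactly the numbers in $[e^{-1},1]$ (see \cite{DMPW}). One always has $n(X^*)\leq n(X)$ \cite[\S 9]{BD1}, and equality may fail \cite{BKMW}.\smallskip

For algebras of operators only two values occur. Huruya \cite{Hu} showed that a C$^*$-algebra has numerical index $1$ or $\frac12$ according to whether or not it is commutative. The same alternative holds for JB$^*$-algebras, with associativity in place of commutativity \cite{ILR,KMR}.\smallskip

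The study of JB$^*$-triples from this point of view was prompted by a question of Mart\'in \cite{Ma08}. Cabezas and Peralta \cite{CP} proved that commutative JB$^*$-triples have numerical index $1$, and that $n(E)\leq\frac12$ for many non-commutative ones, including all those which are dual spaces. Li, Liu and Peralta \cite{LLP} recently settled the remaining case. It is therefore known that
\[
e^{-1}\leq n(E)\leq \tfrac12
\]
for every non-commutative JB$^*$-triple $E$. The lower bound here is just the one valid in all complex Banach spaces, so these results neither determine $n(E)$ nor show that $n(E)=n(E^*)$. The argument used for algebras does not carry over. It relies on the Russo--Dye theorem and on the states at unitary elements, whereas a triple as simple as the space of $2\times 3$ matrices has no unitaries, and the states at an extreme point of its ball do not even separate points.\smallskip

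Our main result closes this gap. We show that
\[
\|T\|\leq 2\,v(T)
\]
for every bounded linear operator $T$ on any JB$^*$-triple, and that each non-commutative JB$^*$-triple admits a non-zero operator for which equality holds (see Theorem~\ref{t main}). Thus Huruya's dichotomy is valid for all JB$^*$-triples, and also for their duals and preduals. In particular, $n(E)=n(E^*)=n(E^{**})$ for every JB$^*$-triple $E$ (see Corollary~\ref{c duals}).\smallskip

The lower bound is a special case of an inequality for holomorphic mappings (see Theorem~\ref{t pointwise}). Following \cite{CGKM}, let $n^{(k)}(X)$ be the infimum of $v(P)$ over all continuous $k$-homogeneous polynomials $P:X\to X$ with $\|P\|:=\sup_{x\in\Ball_X}\|P(x)\|=1$. A theorem of Harris \cite{Ha} gives $n^{(k)}(X)\geq k^{k/(1-k)}$ for $k\geq2$, a bound of order $1/k$. For JB$^*$-triples we obtain
\begin{equation}\label{eq gamma}
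n^{(k)}(E)\geq \gamma_k:=\max_{0\leq s\leq1}s^k\sqrt{1-s^2}=\frac{k^{k/2}}{(k+1)^{(k+1)/2}}\qquad(k\geq1),
\end{equation}
a bound of order $1/\sqrt{k}$ with $\gamma_1=\frac12$. Equality holds for all Hilbert spaces of dimension at least two (see Corollary~\ref{c Hilbert}). This solves the Hilbert space part of a problem of Kadets, Mart\'in and Pay\'a \cite{KMP}, who asked for the polynomial numerical indices of complex Hilbert spaces and of $\ell_1$. We finish with a sharp growth estimate for holomorphic mappings (see Corollary~\ref{c growth}), and with a JB$^*$-triple satisfying $n^{(k)}(E)\neq n^{(k)}(E^{**})$ for all $k\geq2$ (see Proposition~\ref{p example}).\smallskip

The idea of the proof is to move a circle in $\Pi(E)$ by a M\"obius transformation and to apply Cauchy's formula along the resulting curve. This curve is the boundary of a stationary disc, together with its dual map, in the sense of Lempert \cite{Le}. M\"obius transformations have also been used to transport vector fields in the theory of holomorphic generators (see, for example, \cite{ELRS}). What we add is the observation that, for extreme functionals, the resulting estimate can be computed explicitly and yields the optimal constants.

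\subsection*{Background: pure atoms and M\"obius transformations}\ \smallskip

\noindent We refer to \cite{Ka,Chu} for the general theory. A \emph{JB$^*$-triple} is a complex Banach space $E$ with a continuous product $\{x,y,z\}=L(x,y)z$, which is linear and symmetric in $x,z$ and conjugate linear in $y$, subject to three axioms. Each $L(x,x)$ is hermitian with non-negative spectrum, $\|\{x,x,x\}\|=\|x\|^3$, and the \emph{Jordan identity} holds:
\begin{equation}\label{eq Jordan}
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}).
\end{equation}
The first two axioms show that
\begin{equation}\label{eq eigen}
z\neq0\ \text{ and }\ \{z,z,z\}=\mu z\quad\Longrightarrow\quad \mu=\|z\|^2.
\end{equation}
We write $x^{[3]}=\{x,x,x\}$ and $Q(x)y=\{x,y,x\}$. We shall use the fundamental formula $Q(Q(x)y)=Q(x)Q(y)Q(x)$ and the inequality $\|L(x,y)\|\leq\|x\|\,\|y\|$ from \cite{FR86}. The triple $E$ is \emph{commutative} if all the operators $L(x,y)$ commute. A C$^*$-algebra is a JB$^*$-triple for $\{x,y,z\}=\frac12(xy^*z+zy^*x)$, and a Hilbert space is one for $\{x,y,z\}=\frac12(\langle x|y\rangle z+\langle z|y\rangle x)$.\smallskip

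The bidual $W=E^{**}$ is a JBW$^*$-triple, that is, a JB$^*$-triple with a predual. Its product extends that of $E$ and is separately weak$^*$-continuous \cite{Di,BT}. Hence $W$ is commutative if and only if $E$ is. We regard the elements of $E^*$ as functionals on $W$.\smallskip

A \emph{tripotent} is an element $e$ with $e^{[3]}=e$. Let $W_j(e)$ denote the $\frac j2$-eigenspace of $L(e,e)$. Then $L(x,y)=L(y,x)=0$ for $x\in W_2(e)$ and $y\in W_0(e)$. Moreover, $W_2(e)$ is a JBW$^*$-algebra under $x\circ y=\{x,e,y\}$ and $x^*=Q(e)x$. If $e_1,\dots,e_m$ are orthogonal tripotents (i.e.\ $L(e_i,e_j)=0$ for $i\neq j$), there is a \emph{joint Peirce decomposition} $W=\bigoplus_{0\leq i\leq j\leq m}W_{ij}$ such that $e_l\in W_{ll}$ and
\begin{equation}\label{eq Peirce}
\sum_{l=1}^m\mu_lL(e_l,e_l)\ \text{ acts on } W_{ij}\text{ as the scalar }\ \frac{\mu_i+\mu_j}{2},\quad\text{where }\mu_0=0
\end{equation}
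(see \cite[\S 5]{Lo}).\smallskip

The extreme points of $\Ball_{E^*}$ are called \emph{pure atoms}. By the Krein--Milman theorem they norm $E$. For each pure atom $\varphi$ there is a non-zero tripotent $u\in W$ such that $Q(u)^2y=\varphi(y)u$ for all $y\in W$ \cite[Proposition 4]{FR85}. Since $Q(u)^3=Q(u)$, this gives
\begin{equation}\label{eq atom}
\varphi(u)=1,\qquad Q(u)y=\overline{\varphi(y)}\,u\quad(y\in W).
\end{equation}

Every $a\in W$ is positive in the JBW$^*$-algebra $W_2(r(a))$, where $r(a)$ is its range tripotent. By the spectral theorem in this algebra, the finite sums $\sum_l s_le_l$, with orthogonal tripotents $e_l$ and $0<s_l<1$, are norm dense in $D_W$. If $a\in E$ and $g$ is a continuous function on $[0,\|a\|]$ with $g(0)=0$, then the element $g(a)$ computed in $W_2(r(a))$ lies in $E$. It is a limit of odd triple polynomials in $a$, so this calculus commutes with triple homomorphisms. The norm closure $E(a)$ of $Q(a)E$ is a JB$^*$-subalgebra of $W_2(r(a))$ \cite[Proposition 2.1]{BCZ}.\smallskip

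Finally, let $a\in D_E$. The \emph{Bergman operator} $B(a,a)=I-2L(a,a)+Q(a)^2$ has spectrum in $(0,\infty)$. Let $R_a=B(a,a)^{1/2}$ be its principal square root, given by the holomorphic functional calculus. Kaup \cite{Ka} proved that the \emph{M\"obius transformation}
\begin{equation}\label{eq Moebius}
g_a(z)=a+R_a\big(I+L(z,a)\big)^{-1}z
\end{equation}
is a biholomorphic self-map of $D_E$ with inverse $g_{-a}$. Formula \eqref{eq Moebius} defines a holomorphic mapping on the neighbourhood $\{z:\|z\|\,\|a\|<1\}$ of $\Ball_E$. By continuity, $g_a$ and $g_{-a}$ are mutually inverse self-maps of $\Ball_E$, and so they preserve the unit sphere. We also set
\[
M_a=I+2L(R_a^{-1}a,a).
\]
By separate weak$^*$-continuity, the operators $R_a$ and $M_a$ computed in $W$ are the bitransposes of those computed in $E$. We use the same symbols for both.

\section{The exact numerical index of non-commutative JB$^*$-triples}

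Our first goal is the lower bound \eqref{eq gamma}. We start with two identities for the operators just introduced. The first one is standard, and we prove both together.

\begin{lemma}\label{l Bergman}
Let $E$ be a JB$^*$-triple, $W=E^{**}$ and $a\in D_W$. Then:
\begin{enumerate}[$(a)$]
\item $Q(R_ay)=R_aQ(y)R_a$ for all $y\in W$.
\item $R_aM_aR_a=I-Q(a)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the operators involved depend norm-continuously on $a$. We may thus assume that $a=\sum_{l=1}^m s_le_l$, with orthogonal tripotents $e_l$ and $0<s_l<1$. Put $s_0=0$. The Jordan identity gives $Q(a)^2=2L(a,a)^2-L(a^{[3]},a)$. By \eqref{eq Peirce}, the operators $2L(a,a)$, $Q(a)^2$ and $R_a$ therefore act on $W_{ij}$ as the scalars
\[
s_i^2+s_j^2,\qquad s_i^2s_j^2,\qquad\text{and}\qquad \sqrt{(1-s_i^2)(1-s_j^2)},
\]
respectively.\smallskip

$(a)$ It follows that $R_a=\exp\delta$, where $\delta=\sum_l\log(1-s_l^2)L(e_l,e_l)$. The coefficients are real, so \eqref{eq Jordan} yields
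\[
\delta\{x,y,z\}=\{\delta x,y,z\}-\{x,\delta y,z\}+\{x,y,\delta z\}.
\]
Exponentiating, we get $R_a\{x,y,z\}=\{R_ax,R_a^{-1}y,R_az\}$ for all $x,y,z\in W$. In particular $R_a\{y,R_az,y\}=\{R_ay,z,R_ay\}$.\smallskip

$(b)$ Since $e_l\in W_{ll}$, we have $R_a^{-1}a=\sum_l s_l(1-s_l^2)^{-1}e_l$. Hence $R_aM_aR_a$ acts on $W_{ij}$ as the scalar
\[
(1-s_i^2)(1-s_j^2)\Big(1+\frac{s_i^2}{1-s_i^2}+\frac{s_j^2}{1-s_j^2}\Big)=1-s_i^2s_j^2.\qedhere
\]
\end{proof}

From now on, $\mathcal{H}(E)$ denotes the set of all continuous mappings $f:\Ball_E\to E$ which are holomorphic on $D_E$ and satisfy $v(f)<\infty$. The next lemma contains the analytic part of the argument.

\begin{lemma}\label{l Cauchy}
Let $E$ be a JB$^*$-triple, $a\in D_E$ and $f\in\mathcal{H}(E)$. Suppose that $w\in E^{**}$ and $\psi\in E^*$ satisfy $\|w\|=\|\psi\|=\psi(w)=1$. Then
\begin{equation}\label{eq Cauchy}
\big|\psi\big(R_a^{-1}f(a)\big)\big|\leq v(f)\,|\psi(M_aw)|.
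\end{equation}
\end{lemma}

\begin{proof}
Assume first that $w\in E$. For $|\lambda|\leq1$ define
\[
y_\lambda=g_a(\lambda w)\in\Ball_E,\qquad \psi_\lambda=\psi\circ g_{-a}'(y_\lambda)\in E^*,
\]
where the prime denotes the Fr\'echet derivative. The scalar functions
\[
h(\lambda)=\psi_\lambda(y_\lambda)\qquad\text{and}\qquad F(\lambda)=\psi_\lambda(f(y_\lambda))
\]
are continuous on the closed unit disc and holomorphic in its interior.\smallskip

Fix $\lambda$ with $|\lambda|=1$, so that $\|y_\lambda\|=1$. For each $x\in\Ball_E$, the function
\[
s\longmapsto\re\Big(\overline{\lambda}\,\psi\big(g_{-a}(y_\lambda+s(x-y_\lambda))\big)\Big)\qquad(0\leq s\leq1)
\]
is bounded above by $1$ and takes the value $1$ at $s=0$. Its right derivative at $0$ is then non-positive, that is, $\re\big(\overline\lambda\psi_\lambda(x)\big)\leq\re\big(\overline\lambda h(\lambda)\big)$. Taking the supremum over $x$, we obtain
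\[
\|\psi_\lambda\|\leq\re\big(\overline\lambda h(\lambda)\big)\leq|h(\lambda)|\leq\|\psi_\lambda\|,
\]
and hence $\overline\lambda h(\lambda)=\|\psi_\lambda\|$. So either $\psi_\lambda=0$, or the pair $(y_\lambda,\overline\lambda\psi_\lambda/\|\psi_\lambda\|)$ belongs to $\Pi(E)$. In both cases $|F(\lambda)|\leq v(f)\,\overline\lambda h(\lambda)$. Cauchy's formulae now give
\begin{equation}\label{eq mean}
|F(0)|\leq\frac1{2\pi}\int_0^{2\pi}|F(e^{i\theta})|\,d\theta\leq\frac{v(f)}{2\pi}\int_0^{2\pi}e^{-i\theta}h(e^{i\theta})\,d\theta=v(f)\,h'(0).
\end{equation}

Let us identify $F(0)$ and $h'(0)$. The power series of $g_a$ at the origin begins with $a+R_az-R_a\{z,a,z\}$. Therefore
\[
y_\lambda=a+\lambda R_aw+O(\lambda^2),\qquad g_a'(\lambda w)=R_a\big(I-2\lambda L(w,a)\big)+O(\lambda^2).
\]
By the chain rule $g_{-a}'(y_\lambda)=g_a'(\lambda w)^{-1}$, and thus
\[
\psi_\lambda=\psi\circ\big(I+2\lambda L(w,a)\big)R_a^{-1}+O(\lambda^2).
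\]
It follows that $F(0)=\psi(R_a^{-1}f(a))$ and $h'(0)=\psi\big(w+2\{w,a,R_a^{-1}a\}\big)=\psi(M_aw)$. So \eqref{eq mean} proves \eqref{eq Cauchy} when $w\in E$.\smallskip

Now let $w\in E^{**}$. By Goldstine's theorem and a normalisation, there are norm-one elements $x_n\in E$ with $\psi(x_n)\to1$ and $\psi(M_ax_n)\to\psi(M_aw)$. The Bishop--Phelps--Bollob\'as theorem \cite[\S 16]{BD2} provides pairs $(w_n,\psi_n)\in\Pi(E)$ with $\|w_n-x_n\|\to0$ and $\|\psi_n-\psi\|\to0$. We apply \eqref{eq Cauchy} to these pairs and let $n\to\infty$.
\end{proof}

We can now prove the inequality from which all our lower bounds are derived.

\begin{theorem}\label{t pointwise}
Let $E$ be a JB$^*$-triple.
\begin{enumerate}[$(a)$]
\item For each $x\in\Ball_E$ and each pure atom $\varphi\in E^*$ there exists $\beta\in[0,1]$ such that
\begin{equation}\label{eq pointwise}
|\varphi(f(tx))|\leq\frac{1-\beta t^4}{\sqrt{(1-t^2)(1-\beta t^2)}}\;v(f)
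\end{equation}
for all $f\in\mathcal{H}(E)$ and $0\leq t<1$.
\item For each $k\geq1$, every continuous $k$-homogeneous polynomial $P:E\to E$ satisfies $\gamma_k\|P\|\leq v(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Let $u\in W=E^{**}$ be the tripotent in \eqref{eq atom}, and put
\[
\alpha=2\varphi\{x,x,u\},\qquad\beta=\varphi\big(Q(x)^2u\big).
\]
By the fundamental formula and \eqref{eq atom}, the element $q=Q(x)u$ satisfies
\[
\{q,q,q\}=Q(x)Q(u)Q(x)^2u=Q(x)(\overline\beta u)=\beta q.
\]
If $q=0$ then $\beta=\varphi(Q(x)q)=0$. Otherwise $\beta=\|q\|^2$ by \eqref{eq eigen}. Hence $0\leq\beta\leq1$.\smallskip

Fix $t\in[0,1)$ and set $a=tx$, $z=R_au$ and $N=\|z\|>0$. Lemma~\ref{l Bergman}$(a)$ and \eqref{eq atom} show that
\begin{equation}\label{eq rank one}
Q(z)y=R_aQ(u)R_ay=\overline{\varphi(R_ay)}\,z\qquad(y\in W).
\end{equation}
Choosing $y=z$ and applying \eqref{eq eigen}, we find that
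\begin{equation}\label{eq N}
N^2=\varphi(R_az)=\varphi(B(a,a)u)=1-\alpha t^2+\beta t^4.
\end{equation}
The right-hand side is therefore positive for every $t\in[0,1)$. Consequently $\alpha$ is real, and letting $t\to1$ we get $\alpha\leq1+\beta$. Returning to our fixed $t$, we conclude that
\begin{equation}\label{eq N lower}
N^2\geq(1-t^2)(1-\beta t^2).
\end{equation}

Taking norms in \eqref{eq rank one} gives $|\varphi(R_ay)|\leq N\|y\|$ for all $y\in W$. Together with \eqref{eq N}, this shows that
\[
w=N^{-1}R_au\in W\qquad\text{and}\qquad\psi=N^{-1}\varphi\circ R_a\in E^*
\]
satisfy $\|w\|=\|\psi\|=\psi(w)=1$. By Lemma~\ref{l Cauchy} and Lemma~\ref{l Bergman}$(b)$,
\[
\frac{|\varphi(f(a))|}{N}\leq v(f)\,\frac{|\varphi(R_aM_aR_au)|}{N^2}=v(f)\,\frac{1-\beta t^4}{N^2}.
\]
Now \eqref{eq pointwise} follows from \eqref{eq N lower}.\smallskip

$(b)$ It suffices to show that $|\varphi(P(x))|\leq v(P)/\gamma_k$ for every $x\in\Ball_E$ and every pure atom $\varphi$. Let $\beta$ be given by $(a)$. If $\beta=1$, then \eqref{eq pointwise} reads $t^k|\varphi(P(x))|\leq(1+t^2)v(P)$. Letting $t\to1$ we obtain $|\varphi(P(x))|\leq2v(P)$, which is enough because $\gamma_k\leq\gamma_1=\frac12$.\smallskip

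Suppose that $\beta<1$, and put $\rho(t)=t^2(1-\beta t^2)/(1-t^2)$. Since $1-\beta t^4=(1-t^2)+t^2(1-\beta t^2)$, inequality \eqref{eq pointwise} can be written as
\[
t^k|\varphi(P(x))|\leq t\,\frac{1+\rho(t)}{\sqrt{\rho(t)}}\;v(P)\qquad(0<t<1).
\]
The function $\rho$ is continuous on $[0,1)$, vanishes at $0$ and tends to infinity at $1$. Choose $t$ with $\rho(t)=k$. Then $k\leq t^2/(1-t^2)$, that is, $t^2\geq k/(k+1)$. Therefore
\[
|\varphi(P(x))|\leq\Big(\frac{k+1}{k}\Big)^{\frac{k-1}{2}}\,\frac{k+1}{\sqrt k}\;v(P)=\frac{v(P)}{\gamma_k}.\qedhere
\]
\end{proof}

The case $k=1$ supplies the estimate that was missing in \cite{CP,LLP}, and leads to our main result.

\begin{theorem}\label{t main}
Every non-commutative JB$^*$-triple $E$ has numerical index exactly $\frac12$. Moreover, there is a linear operator $T$ on $E$ with $\|T\|=1$ and $v(T)=\frac12$.
\end{theorem}

The first assertion already follows from Theorem~\ref{t pointwise}$(b)$ and the bound $n(E)\leq\frac12$ of \cite[Theorem 2.3]{LLP}. The second requires an exact version of that bound, which we prove directly. We rely on \cite[Corollary 1]{CP}, according to which a non-commutative JB$^*$-triple $E$ falls under one of the following cases:
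\begin{enumerate}[$(1)$]
\item The JB$^*$-algebra $E(a)$ is non-associative for some $a\in E$.
\item The atomic part of $E^{**}$ is an $\ell_\infty$-sum of Hilbert spaces $H_j$ $(j\in\Gamma)$, and $\dim H_{j_0}\geq2$ for some $j_0$.
\end{enumerate}
In case $(2)$, $E$ is isometrically a weak$^*$-dense subtriple of this sum \cite[Proposition 1 and its proof]{FR86}. Square-zero elements were used to treat case $(1)$ in \cite{CP}. Case $(2)$ was treated in \cite{LLP} by means of operators $L(b,d)$ for which the coordinates of $b$ and $d$ are almost perpendicular. We follow both ideas, but we make the coordinates exactly perpendicular.

\begin{proposition}\label{p attained}
Every non-commutative JB$^*$-triple $E$ contains elements $b,d$ such that $L(b,d)\neq0$ and $v(L(b,d))\leq\frac12\|L(b,d)\|$.
\end{proposition}

\begin{proof}
For $(x,\psi)\in\Pi(E)$, the sesquilinear form $(b,d)\mapsto\psi\{b,d,x\}$ is real on the diagonal, and hence hermitian. Thus $2\re\big(\lambda\psi\{b,d,x\}\big)=\psi\{\lambda b,d,x\}+\psi\{d,\lambda b,x\}$, and
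\begin{equation}\label{eq real part}
v(L(b,d))\leq\frac12\sup_{|\lambda|=1}\|L(\lambda b,d)+L(d,\lambda b)\|\qquad(b,d\in E).
\end{equation}

Suppose that $(1)$ holds, with $\|a\|=1$, and let $W=E^{**}$. For $0<\varepsilon<1$ let $a_\varepsilon\in E$ be obtained by applying the function $\max\{s-\varepsilon,0\}$ to $a$. The tripotent $r(a_\varepsilon)$ is the spectral projection of $a$ in $W_2(r(a))$ for the interval $(\varepsilon,1]$. So the Jordan product of $E(a_\varepsilon)$, like that of $E(a)$, is the restriction of the product of $W_2(r(a))$. For each $y\in E$ we have $Q(a_\varepsilon)y\to Q(a)y$ in norm as $\varepsilon\to0$. Hence, if all the algebras $E(a_\varepsilon)$ were associative, $E(a)$ would be associative too.\smallskip

Fix $\varepsilon$ such that $E(a_\varepsilon)$ is non-associative, and put $r=r(a_\varepsilon)$. A non-associative JB$^*$-algebra contains a non-zero element with square zero \cite[Theorem 1]{ILR}, so there is $b\in E(a_\varepsilon)\subseteq W_2(r)$ with $\|b\|=1$ and $b\circ b=0$. The JB$^*$-algebra generated by $b$ has two self-adjoint generators, and thus embeds isometrically as a Jordan $^*$-subalgebra of a C$^*$-algebra \cite{Wr}. There $b^2=0$, so for $|\lambda|=1$ the element $(\lambda b+\overline\lambda b^*)^2=bb^*+b^*b$ is a sum of two orthogonal positive elements of norm one. Consequently $\|\lambda b+\overline\lambda b^*\|=1$.\smallskip

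Let $d\in E$ be obtained by applying $\min\{1,s/\varepsilon\}$ to $a$. Then $\|d\|=1$ and $d-r\in W_0(r)$. It follows that $L(b,d)=L(b,r)$, $L(d,b)=L(r,b)$ and $L(b,d)d=b$. In particular, $L(b,d)$ has norm one on $E$. For $y\in W_2(r)$, identity \eqref{eq Jordan} gives
\[
[L(r,r),L(y,r)]=0\qquad\text{and}\qquad[L(y,r),L(r,r)]=L(y,r)-L(r,y^*),
\]
whence $L(r,y^*)=L(y,r)$. Therefore $L(\lambda b,d)+L(d,\lambda b)=L(\lambda b+\overline\lambda b^*,r)$ has norm at most one, and \eqref{eq real part} yields $v(L(b,d))\leq\frac12$.\smallskip

Suppose now that $(2)$ holds. By weak$^*$-density there are $a,y\in E$ whose coordinates $a_{j_0}$ and $y_{j_0}$ are linearly independent. The element
\[
c=2\{a^{[3]},a,y\}-2Q(a)^2y\in E
\]
has coordinates $c_j=\|a_j\|^2\big(\|a_j\|^2y_j-\langle y_j|a_j\rangle a_j\big)$. Thus $\langle c_j|a_j\rangle=0$ for all $j$, and $c_{j_0}\neq0$. Let $b,d\in E$ be obtained by applying $\min\{1,s\}$ to $c/\|c_{j_0}\|$ and to $a/\|a_{j_0}\|$, respectively. The functional calculus acts coordinatewise, and it multiplies each coordinate by a scalar. Hence
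\[
\|b\|=\|d\|=\|b_{j_0}\|=\|d_{j_0}\|=1,\qquad\langle b_j|d_j\rangle=0\quad(j\in\Gamma).
\]
The $j_0$-th coordinate of $L(b,d)d$ is $\frac12b_{j_0}$, so $\|L(b,d)\|\geq\frac12$. On the other hand, for $x\in E$ and $|\lambda|=1$, the $j$-th coordinate of $(L(\lambda b,d)+L(d,\lambda b))x$ is
\[
\tfrac12\big(\lambda\langle x_j|d_j\rangle b_j+\overline\lambda\langle x_j|b_j\rangle d_j\big).
\]
By Bessel's inequality its norm is at most $\frac12\|x_j\|$. So \eqref{eq real part} yields $v(L(b,d))\leq\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
Theorem~\ref{t pointwise}$(b)$ with $k=1$ gives $n(E)\geq\frac12$. If $b,d$ are as in Proposition~\ref{p attained}, then $T=L(b,d)/\|L(b,d)\|$ satisfies $\frac12\leq n(E)\leq v(T)\leq\frac12$.
\end{proof}

It was shown in \cite[Corollary 2.4]{LLP} that $n(E)=1$ if and only if $n(E^*)=1$. We can now prove that the two indices always agree.

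\begin{corollary}\label{c duals}
For every JB$^*$-triple $E$,
\[
n(E)=n(E^*)=n(E^{**})=\begin{cases}1,&\text{if $E$ is commutative},\\[2pt] \frac12,&\text{otherwise}.\end{cases}
\]
If $E$ is a JBW$^*$-triple, its predual has this same numerical index.
\end{corollary}

\begin{proof}
The value of $n(E)$ is given by \cite[Lemma 3]{CP} in the commutative case, and by Theorem~\ref{t main} otherwise. The JB$^*$-triple $E^{**}$ is commutative exactly when $E$ is, so $n(E)=n(E^{**})\leq n(E^*)\leq n(E)$. Finally, a JBW$^*$-triple and its predual have equal numerical indices by \cite[Corollary 2.2]{Ma09}.
\end{proof}

We turn to the non-linear consequences of Theorem~\ref{t pointwise}. The first shows that none of the constants $\gamma_k$ can be improved. The extremal polynomial is the familiar shear; for $k=2$ it is responsible for the constant $3\sqrt3/2=1/\gamma_2$ in Bracci's coefficient estimate \cite{Br}.

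\begin{corollary}\label{c Hilbert}
Let $k\geq1$. Every non-commutative JB$^*$-triple $E$ satisfies $\gamma_k\leq n^{(k)}(E)\leq\frac12$. If $H$ is a complex Hilbert space with $\dim H\geq2$, then
\[
n^{(k)}(H)=\frac{k^{k/2}}{(k+1)^{(k+1)/2}}.
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{t pointwise}$(b)$. The upper bound follows from Theorem~\ref{t main}, since $n^{(k)}(X)\leq n(X)$ for every Banach space $X$ \cite{CGKM}. If $\xi,\eta\in H$ are orthonormal, then $P(x)=\langle x|\xi\rangle^k\eta$ has norm one and
\[
v(P)=\sup_{\|x\|=1}|\langle x|\xi\rangle|^k\,|\langle\eta|x\rangle|=\gamma_k.\qedhere
\]
\end{proof}

In arbitrary Banach spaces, bounds for the growth of a holomorphic mapping in terms of its numerical range go back to Harris \cite{Ha}; see also \cite{BLRS}. For JB$^*$-triples we obtain the best possible bound at every radius.

\begin{corollary}\label{c growth}
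Let $E$ be a JB$^*$-triple, $f\in\mathcal{H}(E)$ and $a\in D_E$. Then
\[
\|f(a)\|\leq\max\Big\{1+\|a\|^2,\ \frac1{\sqrt{1-\|a\|^2}}\Big\}\;v(f).
\]
For each value of $\|a\|$ in $[0,1)$, the constant is optimal in the class of JB$^*$-triples.
\end{corollary}

\begin{proof}
Write $a=tx$ with $t=\|a\|$ and $\|x\|=1$. In terms of $\sigma=\sqrt{1-\beta t^2}\in[\sqrt{1-t^2},1]$, the constant in \eqref{eq pointwise} equals
\[
\frac{\sqrt{1-t^2}}{\sigma}+\frac{t^2\sigma}{\sqrt{1-t^2}}.
\]
This is a convex function of $\sigma$, whose values at the two endpoints are $1+t^2$ and $(1-t^2)^{-1/2}$. The estimate follows by taking the supremum over all pure atoms.\smallskip

To prove optimality, fix $t\in[0,1)$. On the Hilbert space $\mathbb{C}^2$ consider the mapping $f(z_1,z_2)=\big(0,\sqrt{1-t^2}/(1-tz_1)\big)$. The inequality $(1-t^2)(1-|z_1|^2)\leq|1-tz_1|^2$ gives $v(f)\leq1$, while $\|f(t,0)\|=(1-t^2)^{-1/2}$.\smallskip

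On the C$^*$-algebra $M_2=M_2(\mathbb{C})$, with matrix units $e_{ij}$, consider $f(z)=e_{12}+ze_{12}z$. Then $\|f(t\mathbf{1})\|=1+t^2$. Let $(z,\psi)\in\Pi(M_2)$, and write $\psi$ as a convex combination, with positive weights, of functionals $y\mapsto\langle y\eta_i|\xi_i\rangle$ given by unit vectors. The condition $\psi(z)=1$ forces $z\eta_i=\xi_i$ and $z^*\xi_i=\eta_i$. Hence $\psi(ze_{12}z)=\overline{\psi(e_{21})}$, and
\[
|\psi(f(z))|\leq|\psi(e_{12})|+|\psi(e_{21})|\leq\max_{|\lambda|=|\mu|=1}\|\lambda e_{12}+\mu e_{21}\|=1.
\]
Thus $v(f)\leq1$ in this case too.
\end{proof}

Our last result shows that the upper bound in Corollary~\ref{c Hilbert} is also attained, and that the identity $n(E)=n(E^{**})$ has no analogue in any higher degree.

\begin{proposition}\label{p example}
There exists a JB$^*$-triple $E$ such that $n^{(k)}(E)=\frac12$ and $n^{(k)}(E^{**})=\gamma_k$ for every $k\geq1$.
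\end{proposition}

\begin{proof}
Let $E$ be the closed subtriple of $\ell_\infty(M_2)$ formed by the sequences which converge to a matrix whose second row is zero. It is non-commutative, so $n^{(k)}(E)\leq\frac12$.\smallskip

Let $P:E\to E$ be a continuous $k$-homogeneous polynomial, and fix $x\in\Ball_E$ and $m\in\mathbb{N}$. For $z\in M_2$ let $x[z]\in E$ be the sequence $x$ with its $m$-th term replaced by $z$, and let $G(z)$ be the $m$-th term of $P(x[z])$. Then $G:M_2\to M_2$ is a polynomial. If $U\in M_2$ is unitary and $\xi\in\mathbb{C}^2$ is a unit vector, then $x[U]$ and the functional $y\mapsto\langle y_m\xi|U\xi\rangle$ form a pair in $\Pi(E)$. Hence $|\langle U^*G(U)\xi|\xi\rangle|\leq v(P)$, and polarisation gives $\|G(U)\|\leq2v(P)$. Write $x_m=U_1\operatorname{diag}(s_1,s_2)U_2$ with $U_1,U_2$ unitary and $s_1,s_2\in[0,1]$. The maximum principle on the bidisc, applied to $(\lambda_1,\lambda_2)\mapsto G(U_1\operatorname{diag}(\lambda_1,\lambda_2)U_2)$, shows that $\|P(x)_m\|=\|G(x_m)\|\leq2v(P)$. Therefore $\|P\|\leq2v(P)$, and $n^{(k)}(E)=\frac12$.\smallskip

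The space $J=c_0(M_2)$ is a closed triple ideal of $E$, hence an $M$-ideal \cite[Theorem 3.2]{BT}, and $E/J$ is the Hilbert space $H=\mathbb{C}^2$. Thus $E^{**}\cong J^{**}\oplus_\infty H$. Let $P$ now be the polynomial on $H$ from the proof of Corollary~\ref{c Hilbert}, and define the norm-one polynomial $\widetilde P(y,\zeta)=(0,P(\zeta))$ on $E^{**}$. If $\big((y,\zeta),(\psi_1,\psi_2)\big)\in\Pi(E^{**})$, then $\psi_2(\zeta)=\|\psi_2\|$, and so $|\psi_2(P(\zeta))|\leq\|\psi_2\|\,v(P)\leq\gamma_k$. Hence $n^{(k)}(E^{**})\leq v(\widetilde P)\leq\gamma_k$. The reverse inequality is Theorem~\ref{t pointwise}$(b)$.
\end{proof}

\end{document}
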